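# GENERIC NON-EXISTENCE OF BACKSTEPPING TRANSFORMATIONS FOR MULTI-D PARABOLIC PDES

Claude

*Autonomous unpublished manuscript*

**Abstract**

In one space dimension, backstepping turns every reaction-diffusion equation with boundary control into a damped heat equation. Actuator errors then become boundary disturbances, for which input-to-state stability (ISS) estimates are available. Extending this reduction to higher dimensions without symmetry assumptions is a long-standing problem. We prove that such an extension is impossible. On every smooth bounded domain other than a ball, with the entire boundary actuated, and for any prescribed target system, the reaction coefficients for which some bounded invertible transformation maps the plant to the target form a meagre set. This holds in spaces of continuous, smooth and real-analytic coefficients. It remains true under finite-rank changes of the target, and it forces approximate transformations to become ill-conditioned. The proof rests on a quantitative analogue of the controllability indices. The result is applied to the ISS analysis of actuator errors and to rectangular domains actuated on one face.

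## 1. Introduction

Karafyllis and Krstic [1] proved that 1-D parabolic Partial Differential Equations (PDEs) are Input-to-State Stable (ISS) with respect to boundary disturbances. The analysis of stable systems has since been developed extensively (see the survey [2] and the recent converse Lyapunov theorem [3]). For unstable plants, Section 4.II of [1] combines the ISS estimate with backstepping [4]. An invertible transformation maps the plant to a damped heat equation *for every boundary input*. An actuator error therefore appears as a boundary disturbance of the heat equation, and one ISS estimate serves all reaction coefficients.

In higher dimensions, such transformations are known in special situations. These include balls with constant or radial coefficients [5,6], boxes with separable coefficients [7], sectors [8], and certain non-rectangular planar domains [9]. The domain extension method of [8] handles other shapes by simulating an additional PDE. The Fredholm approach (see [10]) has been extended to multi-dimensional parabolic systems in [11], with a target that retains the high modes of the plant. Section 7.5 of the survey [12] asks for a general theory that needs neither dimensional reduction nor special geometry. Among the main difficulties, it names the choice of the target system and the well-posedness of the kernel equations.

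The present work shows that no such theory exists if the plant is to be made equivalent to a prescribed target. The transformation may be any bounded invertible operator, not necessarily triangular or of integral form. The target may be any linear system, and its damping may depend on the plant. On every smooth domain other than a ball, the equivalence still fails for a generic reaction coefficient. In particular, these systems have no counterpart of Brunovský's finite list of normal forms [13].

The obstruction is geometric. Suppose that two chords pass through a point, and that the first is longer than the second on *both* sides of the point. In a ball this is excluded by the intersecting chords theorem. We show that it happens in every other smooth domain. A thin layer in the reaction coefficient reflects high-frequency waves from the long chord into the short one, and no change of state variables can undo this coupling. To prove the last claim, we count approximate polynomial solutions of an auxiliary Schrödinger equation. The count is almost invariant under equivalence, but an exponentially small layer changes it by a fixed fraction of its largest possible value.

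The count is modelled on the description of controllability indices by polynomial null vectors of a matrix pencil. The coupling resembles the terms that remain in the target systems of 1-D coupled PDEs with unequal speeds or diffusivities [14,15]. Non-existence of triangular transformations is known in other 1-D settings, namely for time-varying coefficients [16] and for equations of higher order [17]. Our wave packets are obtained by geometric optics (see [18]) with the cut-off functions of Ehrenpreis and Hörmander [19].

Section 2 describes the problem and states the main result (Theorem 2.2), which is proved in Section 3. Section 4 contains the applications and Section 5 the concluding remarks. Two auxiliary results are proved in the Appendix.

**Notation.**
* $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the norm and inner product of the complex space $L^2(\Omega)$. The symbol $\|\cdot\|$ is also used for operator norms, and $\|\cdot\|_\infty$ is the norm of $L^\infty(\Omega)$.
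* For an interval $I$ and $z\in C^0(I;L^2(\Omega))$, we set $\|z\|_I=\max_{s\in I}\|z(s)\|$.
* $B_r$ is the open ball of radius $r$ centred at $0$, and $\partial_\nu$ is the outward normal derivative.
* A set is *meagre* if it is a countable union of nowhere dense sets. A property is *generic* if it holds outside a meagre set. In a Fréchet space, a generic property holds on a dense set.

## 2. Problem Description and Main Result

Let $n\ge2$. Let $\Omega\subset\mathbb R^n$ be either a bounded connected open set with $C^\infty$ boundary or an open rectangular box. Let $\Gamma\subseteq\partial\Omega$ be non-empty and relatively open. For real $q\in L^\infty(\Omega)$, consider the plant

$$\frac{\partial y}{\partial t}=\Delta y+qy\ \text{ in }\Omega,\qquad y=u\ \text{ on }\Gamma,\qquad y=0\ \text{ on }\partial\Omega\setminus\Gamma. \tag{2.1}$$

A solution is a continuous $L^2(\Omega)$-valued function that satisfies

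$$\frac{d}{dt}\langle y,\varphi\rangle=\langle y,\Delta\varphi+q\varphi\rangle-\int_\Gamma u\,\overline{\partial_\nu\varphi},\quad\text{for all }\varphi\in H^2(\Omega)\cap H^1_0(\Omega). \tag{2.2}$$

The test functions that do not see the input form the space

$$D=\{\varphi\in H^2(\Omega)\cap H_0^1(\Omega):\ \partial_\nu\varphi=0\text{ a.e. on }\Gamma\}. \tag{2.3}$$

Let $A_q=\Delta+q$ with domain $D$. This operator is symmetric and densely defined. It is closed, because the graph norm of $\Delta$ on $H^2\cap H^1_0$ is equivalent to the $H^2$ norm [20]. Its adjoint $\mathcal A_q=A_q^*$ is the operator $\Delta+q$ with no boundary condition on $\Gamma$. Thus $\dot y=\mathcal A_qy$ describes the plant under all inputs at once. The domain $D(\mathcal A_q)$ plays the role of the union of the sets $X_\mu$ in [1]. For $\Gamma=\partial\Omega$, it consists of all $y\in L^2$ with $\Delta y\in L^2$.

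A *target* is any linear operator $\mathcal B:D(\mathcal B)\subseteq X\to X$ on a Banach space $X$. The standard target is the heat equation with boundary input, $\mathcal B=\mathcal A_0$. The plant is *equivalent* to $\mathcal B$ if there are $c\in\mathbb R$ and a bounded invertible $T:L^2(\Omega)\to X$ such that

$$T\,D(\mathcal A_q)=D(\mathcal B),\qquad T\mathcal A_qT^{-1}=\mathcal B-c. \tag{2.4}$$

This is the identity expressed by the kernel equations of backstepping. It does not involve the feedback law, which is read off afterwards from the boundary values of $Ty$.

We also use a much weaker notion. Given $\delta>0$, the plant is *$\delta$-equivalent* to $\mathcal B$ if there is an integer $m\ge1$ with the following property. For every $\varepsilon\in(0,1)$ there are $c\in[-m,m]$, a bounded invertible $T$ and bounded operators $E_0,E_1$ on $X$ such that

$$T\,D(\mathcal A_q)=D(\mathcal B),\qquad T\mathcal A_qT^{-1}=\mathcal B-c+E_0+E_1, \tag{2.5}$$

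$$\operatorname{rank}E_0\le m,\qquad\|E_1\|\le\varepsilon,\qquad\|T\|\,\|T^{-1}\|\le m\varepsilon^{-\delta}. \tag{2.6}$$

Equivalence implies $\delta$-equivalence for every $\delta>0$.

Our geometric assumption is the following.

**(H):** *There are $x_0\in\Omega$, unit vectors $\eta,\zeta$ and an interval $I=[s_-,s_+]$ with $s_-<0<s_+$ such that:*

* *the segment $x_0+I\eta$ is contained in $\Omega$;*
* *the segment $x_0+I\zeta$ has both end points outside $\bar\Omega$ and does not meet $\partial\Omega\setminus\Gamma$.*

The next lemma, proved in the Appendix, shows how mild this assumption is. A boundary point is called *strictly convex* if all its principal curvatures are positive, with the sign convention for which this is true on a ball.

**Lemma 2.1:** *If $\partial\Omega$ is smooth and $\Gamma=\partial\Omega$, then (H) holds if and only if $\Omega$ is not a ball. Assumption (H) also holds in the following cases:*

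*(a) $\partial\Omega$ is smooth and $\Gamma$ contains a strictly convex point, no neighbourhood of which in $\partial\Omega$ lies on a sphere;*

*(b) $\Omega$ is a box and $\Gamma$ contains two opposite open faces.*

It remains to specify the coefficients. Let $\mathcal E$ be the space of real-valued functions $q(x)=\int\exp(ik\cdot x)\,d\mu(k)$, where $\mu$ is a compactly supported complex measure on $\mathbb R^n$. A *coefficient space of type $\rho$* is a real Fréchet space $\mathcal Q$, continuously embedded in $L^\infty(\Omega)$, in which $\mathcal E$ is dense and each continuous seminorm $p$ satisfies

$$p(q)\le C_p\int\exp(\rho|k|)\,d|\mu|(k),\quad\text{for all }q\in\mathcal E. \tag{2.7}$$

The spaces $C^j(\bar\Omega)$, $0\le j\le\infty$, are of type $\rho$ for every $\rho>0$. The closure of $\mathcal E$ under uniform convergence on the complex $\rho$-neighbourhood of $\Omega$ is also of type $\rho$. Its elements are real-analytic near $\bar\Omega$.

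**Theorem 2.2:** *Under Assumption (H), there exist $\rho,\delta>0$, depending only on $\Omega$ and $\Gamma$, such that the following holds. For every coefficient space $\mathcal Q$ of type $\rho$ and every target $\mathcal B$, the set of $q\in\mathcal Q$ for which the plant (2.1) is $\delta$-equivalent to $\mathcal B$ is meagre in $\mathcal Q$.*

*In particular, on a fully actuated smooth domain other than a ball, no $T$ and no $c$ satisfy (2.4) for generic $q\in\mathcal Q$.*

**Remark 2.3:** No countable list of targets suffices, since a countable union of meagre sets is meagre. Taking $\mathcal B=\mathcal A_{q'}$ shows that every non-empty open subset of $\mathcal Q$ contains uncountably many mutually inequivalent plants. Smallness of the coefficient therefore does not help. The exception for balls is also fragile. A constant anisotropic diffusion on a ball becomes isotropic on a non-spherical ellipsoid after a linear change of variables, and then Theorem 2.2 applies.

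**Remark 2.4:** The theorem concerns equivalence, not stabilizability: parabolic plants can be stabilized by finite-rank boundary feedback (see [21,11]). It makes no claim about the fully actuated ball, about targets that retain the coefficient $q$ (such as $\mathcal A_q-c$), or about infinite-dimensional dynamic controllers as in [8]. Nor does it concern transformations that are required to match only the undisturbed closed loop with the target.

## 3. Proof of Main Result

We fix the data in (H) and translate so that $x_0=0$. A constant is called *geometric* if it depends only on $\Omega$, $\Gamma$ and these data. Clearly $\eta\ne\zeta$. Set

$$S=\max(-s_-,s_+),\qquad\mathbf m=\frac{\eta-\zeta}{|\eta-\zeta|},\qquad\sigma x=x-2(x\cdot\mathbf m)\mathbf m.$$

The reflection $\sigma$ maps $\eta$ to $\zeta$, and $\eta\cdot\mathbf m>0$.

Fix a real even function $\psi$ whose Fourier transform $\hat\psi$ is smooth, is supported in $[-5,5]$ and equals $1$ on $[-4,4]$. For a large parameter $\lambda\ge1+S$, define the thin layer

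$$W(x)=\lambda\psi(\lambda\,\mathbf m\cdot x)=\frac1{2\pi}\int\hat\psi(k/\lambda)\exp(ik\,\mathbf m\cdot x)\,dk. \tag{3.1}$$

Then $W\in\mathcal E$ and $\|W\|_\infty\le C\lambda$. For real $V\in L^\infty(\Omega)$ and functions of $(s,x)\in I\times\Omega$, let

$$P_V=2i\lambda\frac{\partial}{\partial s}+\Delta+V. \tag{3.2}$$

The variable $s$ is auxiliary and is unrelated to the time $t$ of the plant. Since $A_V$ is symmetric, every polynomial $z(s)$ with coefficients in $D$ satisfies $\big|\frac{d}{ds}\|z(s)\|\big|\le\|P_Vz(s)\|/(2\lambda)$ almost everywhere. Hence

$$\|z\|_I\le\|z(0)\|+\|P_Vz\|_I. \tag{3.3}$$

The following lemma provides many approximate solutions that travel along the two chords and are coupled by $W$. It is proved in the Appendix.

**Lemma 3.1:** *There are geometric constants $\beta,\ell,g>0$ with the following property. Let $q_0\in\mathcal E$ and $b>0$. For all sufficiently large $\lambda$ and all $V=q_0+c$ with $|c|\le b$, there are a finite set $\Xi$ with at least $g\lambda^n$ elements and linear maps $v\mapsto z_v$, $v\mapsto y_v$ on $\mathbb C^\Xi$ such that:*

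*(i) $z_v$ is a polynomial in $s$ of degree at most $\ell\lambda$, with coefficients in $D$;*

*(ii) $y_v\in C^\infty(I\times\bar\Omega)$ vanishes on $I\times(\partial\Omega\setminus\Gamma)$ and for $s=s_\pm$;*

*(iii) $\|z_v\|_I+\|y_v\|_I\le\lambda^n|v|$ and $\|P_Vz_v\|_I+\|P_Vy_v\|_I\le\exp(-\beta\lambda)|v|$;*

*(iv) $\left|\int_I\langle Wz_v,y_v\rangle\,ds\right|\ge g|v|^2$.*

We can now define the index on which the proof is based. Let $Z$ be a linear space of polynomials of degree at most $\ell\lambda$ with coefficients in $D$. Call $Z$ *admissible for $(V,\varepsilon)$* if

$$\|P_Vz\|_I\le\varepsilon\|z(0)\|,\quad\text{for all }z\in Z. \tag{3.4}$$

Let $\mathcal N(V,\varepsilon)$ be the supremum of the dimensions of admissible spaces. It is non-decreasing in $\varepsilon$, and its dependence on $\lambda$ is suppressed. By (3.3), for $\varepsilon\le1$ every element of an admissible space satisfies $\|z\|_I\le2\|z(0)\|$.

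**Lemma 3.2:** *Let $0<\varepsilon\le1$ and let $V,V'\in L^\infty(\Omega)$ be real.*

*(a) There is a geometric constant $G$ such that $\mathcal N(V,\varepsilon)\le G\lambda^n$ whenever $\|V\|_\infty\le\lambda$.*

*(b) Let $U$ be an invertible operator on $L^2(\Omega)$ with $UD=D$ and $\|U\|,\|U^{-1}\|\le\kappa$. Suppose that $A_{V'}U-UA_V=F_0+F_1$ on $D$, where $F_0$ has finite rank and $\|F_1\|\le\varepsilon$. Then*

$$\mathcal N(V',3\kappa^2\varepsilon)\ge\mathcal N(V,\varepsilon)-(\ell\lambda+1)\operatorname{rank}F_0. \tag{3.5}$$

**Proof:** Let $Z$ be admissible for $(V,\varepsilon)$.

(a) Bernstein's inequality ([22], Chapter 4) states that a polynomial $p$ of degree at most $j$ satisfies $|p'(0)|\le j(-s_-s_+)^{-1/2}\max_I|p|$. It extends to vector-valued polynomials by duality. Therefore $\|z'(0)\|\le C\lambda\|z(0)\|$ for $z\in Z$, and (3.4) at $s=0$ gives $\|\Delta z(0)\|\le C\lambda^2\|z(0)\|$. Since $z(0)\in H_0^1(\Omega)$, we obtain

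$$\|\nabla z(0)\|^2\le C\lambda^2\|z(0)\|^2,$$

with a geometric constant $C$. The map $z\mapsto z(0)$ is injective on $Z$. By the min-max principle, $\dim Z$ is at most the number of Dirichlet eigenvalues of $-\Delta$ on $\Omega$ that do not exceed $C\lambda^2$. Comparison with a cube containing $\Omega$ bounds this number by $G\lambda^n$.

(b) The polynomials in $Z$ whose coefficients all lie in $\ker F_0$ form a subspace of codimension at most $(\ell\lambda+1)\operatorname{rank}F_0$. On this subspace, $P_{V'}Uz=UP_Vz+F_1z$. Since $\kappa\ge1$,

$$\|P_{V'}Uz\|_I\le(\kappa+2)\varepsilon\|z(0)\|\le3\kappa^2\varepsilon\|Uz(0)\|.$$

Thus its image under $U$ is admissible for $(V',3\kappa^2\varepsilon)$. ◁

The next lemma shows that adding a weak layer lowers the index by an amount of order $\lambda^n$.

**Lemma 3.3:** *Let $q_0\in\mathcal E$ and $b,\tau>0$. Let $j\ge1$ be an integer with $(j+1)\tau\le\beta$, and put $h=\exp(-\tau\lambda)$. For all sufficiently large $\lambda$, all $V=q_0+c$ with $|c|\le b$, and all real $V'$ with $\|V'-V-h^jW\|_\infty\le h^{j+1}$, we have*

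$$\mathcal N(V,h^{j-1})\ge\mathcal N(V',h^{j+1})+g\lambda^n. \tag{3.6}$$

**Proof:** Let $Z$ be admissible for $(V',h^{j+1})$, and let $z_v,y_v$ be given by Lemma 3.1. Below, $C$ denotes constants independent of $\lambda$, $c$, $V'$ and $Z$. For $z\in Z$, the identity $P_Vz=P_{V'}z-(V'-V)z$ gives

$$\|P_Vz+h^jWz\|_I\le3h^{j+1}\|z(0)\|. \tag{3.7}$$

By (2.3) and property (ii), integration by parts in $s$ and $x$ produces no boundary terms:

$$\int_I\langle P_Vz,y_v\rangle\,ds=\int_I\langle z,P_Vy_v\rangle\,ds.$$

We insert (3.7), use (iii) and $\exp(-\beta\lambda)\le h^{j+1}$, and divide by $h^j$. The result is

$$\left|\int_I\langle Wz,y_v\rangle\,ds\right|\le C\lambda^nh\,\|z(0)\|\,|v|. \tag{3.8}$$

Comparison of (3.8) with (iv) indicates that $Z$ is transversal to the space of the $z_v$. To quantify this, put $w=z+z_v$ and $Y=\|z(0)\|+|v|$. By (3.7), (iii) and (3.3),

$$\|P_Vw\|_I\le C\lambda h^jY,\qquad\|w\|_I\le\|w(0)\|+C\lambda hY. \tag{3.9}$$

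Writing $z_v=w-z$ in (iv) and using (3.8) and (3.9), we get

$$g|v|^2\le C\lambda^{n+1}\big(\|w(0)\|+\lambda hY\big)|v|.$$

Consequently,

$$Y\le\|w(0)\|+2\lambda^n|v|\le C\lambda^{2n+1}\|w(0)\|+C\lambda^{2n+2}hY.$$

For large $\lambda$ the last term can be absorbed, so that $Y\le C\lambda^{2n+1}\|w(0)\|$. Hence the map $(z,v)\mapsto w$ is injective. Moreover, by (3.9),

$$\|P_Vw\|_I\le C\lambda^{2n+2}h^j\|w(0)\|\le h^{j-1}\|w(0)\|$$

for large $\lambda$. The range of this map is therefore admissible for $(V,h^{j-1})$, and its dimension is at least $\dim Z+g\lambda^n$. ◁

**Proof of Theorem 2.2:** Choose an integer $J>2G/g$, and set

$$\tau=\frac{\beta}{3J},\qquad\rho=\frac\tau6,\qquad\delta=\frac1{4(3J+1)}. \tag{3.10}$$

These constants are geometric. Let $\mathcal Q_m$ be the set of $q\in\mathcal Q$ that satisfy the definition of $\delta$-equivalence to $\mathcal B$ with the integer $m$. It suffices to prove that each $\mathcal Q_m$ is nowhere dense.

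Suppose, on the contrary, that $\mathcal Q_m$ is dense in a non-empty open set $O$. Fix $q_0\in\mathcal E\cap O$ and put $h=\exp(-\tau\lambda)$. By (2.7) and (3.1), every continuous seminorm of $hW$ is $O(\lambda\exp((5\rho-\tau)\lambda))$, which tends to zero. Hence, for large $\lambda$,

$$q_0+h^jW\in O,\quad\text{for }j=1,\dots,3J. \tag{3.11}$$

We claim that for all sufficiently large $\lambda$ there are real numbers $c_0,\dots,c_J$ such that

$$|c_i|\le2mi,\qquad\mathcal N\big(q_0+c_i,\,h^{3(J-i)}\big)\ge\tfrac12\,i\,g\lambda^n. \tag{3.12}$$

For $i=0$ take $c_0=0$. Assume (3.12) for some $i<J$, and put $k=3(J-i)$ and $\varepsilon=h^{3J+1}$. By (3.11) and the density of $\mathcal Q_m$ in $O$, there are $q',q''\in\mathcal Q_m$ with

$$\|q'-q_0-h^{k-2}W\|_\infty\le h^{k-1},\qquad\|q''-q_0\|_\infty\le\varepsilon. \tag{3.13}$$

Let $(T',c',E')$ and $(T'',c'',E'')$ be the data in (2.5), (2.6) for these two coefficients and this $\varepsilon$, where $E$ stands for $E_0+E_1$. Put $\kappa=m\varepsilon^{-\delta}=mh^{-1/4}$. After multiplying $T'$ and $T''$ by scalars, we may assume that they and their inverses have norms at most $\sqrt\kappa$.

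The operator $R=(T'')^{-1}T'$ maps $D(\mathcal A_{q'})$ onto $D(\mathcal A_{q''})$. By (2.5),

$$\mathcal A_{q''+c''}R-R\mathcal A_{q'+c'}=(T'')^{-1}(E''-E')T'=:F.$$

The target has dropped out. Since the operators $A_V$ are closed, taking adjoints shows that $U=R^*$ satisfies $UD=D$ and $UA_{q''+c''}-A_{q'+c'}U=F^*$ on $D$. Define $c_{i+1}=c_i+c'-c''$. Then $|c_{i+1}|\le2m(i+1)$ and

$$A_{q'+c_{i+1}}U-UA_{q_0+c_i}=-F^*+U(q''-q_0).$$

The right-hand side is the sum of an operator of rank at most $2m$ and an operator of norm at most $3\kappa\varepsilon$. For large $\lambda$ we have $3\kappa\varepsilon\le h^{3J}\le h^k$ and $3\kappa^2\le h^{-1}$. Lemma 3.2(b) therefore gives

$$\mathcal N(q'+c_{i+1},h^{k-1})\ge\mathcal N(q_0+c_i,h^k)-2m(\ell\lambda+1). \tag{3.14}$$

On the other hand, (3.13) and Lemma 3.3, with $j=k-2$ and $b=2mJ$, give

$$\mathcal N(q_0+c_{i+1},h^{k-3})\ge\mathcal N(q'+c_{i+1},h^{k-1})+g\lambda^n. \tag{3.15}$$

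Since $n\ge2$, we have $2m(\ell\lambda+1)\le g\lambda^n/2$ for large $\lambda$. Thus (3.14) and (3.15) yield (3.12) for $i+1$. Only finitely many lower bounds on $\lambda$ have been imposed, and none depends on the choice of $q'$ or $q''$. The claim is proved.

For $i=J$ we obtain $\mathcal N(q_0+c_J,1)\ge Jg\lambda^n/2>G\lambda^n$. For large $\lambda$ this contradicts Lemma 3.2(a). ◁

**Remark 3.4:** The value of the index is never computed. If all plants in a dense subset of $O$ were equivalent to one target, then adding a layer by equivalence and removing it by Lemma 3.3 would raise the index at every step. The bound $G\lambda^n$ permits only a fixed number of such steps. This is why nothing needs to be known about $T$ or $\mathcal B$.

## 4. Applications

**4.I. ISS With Respect to Control Actuator Errors**

Consider the plant (2.1) under the feedback law

$$u(t)=Ky(t)+d(t), \tag{4.1}$$

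where $K:L^2(\Omega)\to L^2(\Gamma)$ is a bounded linear operator and $d$ is an actuator error. The argument of [1] requires a bounded invertible operator $T$ such that $w=Ty$ solves

$$\frac{\partial w}{\partial t}=\Delta w-cw\ \text{ in }\Omega,\qquad w=d\ \text{ on }\Gamma,\qquad w=0\ \text{ on }\partial\Omega\setminus\Gamma. \tag{4.2}$$

An ISS estimate for (4.2) then passes to the closed loop. The gain is multiplied by $\|T^{-1}\|$ and the overshoot by $\|T\|\|T^{-1}\|$.

**Corollary 4.1:** *Suppose that (H) holds, and let $\mathcal Q$ be as in Theorem 2.2. For generic $q\in\mathcal Q$, there are no $K$, $T$ and $c$ such that $T$ maps the solutions of (2.1), (4.1) to solutions of (4.2) for all initial states and all constant errors $d\in L^2(\Gamma)$.*

**Proof:** Suppose that such $K,T,c$ exist. On $H^2\cap H_0^1$, define

$$L_K\varphi=\Delta\varphi+q\varphi-K^*(\partial_\nu\varphi|_\Gamma).$$

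This is a perturbation of the Dirichlet Laplacian with relative bound zero, so it generates an analytic semigroup. By (2.2), the closed loop with $d=0$ is the adjoint semigroup. Since $T$ conjugates the latter to the semigroup of (4.2), $T^*$ maps $H^2\cap H^1_0$ onto itself and

$$L_KT^*\varphi=T^*(\Delta-c)\varphi. \tag{4.3}$$

Next take $y(0)=0$ and a constant $d$. Differentiating $\langle w,\varphi\rangle=\langle y,T^*\varphi\rangle$ at $t=0$ gives $\int_\Gamma d\,\overline{\partial_\nu\varphi}=\int_\Gamma d\,\overline{\partial_\nu T^*\varphi}$. As $d$ is arbitrary, $\partial_\nu T^*\varphi=\partial_\nu\varphi$ on $\Gamma$.

Therefore $T^*D=D$, and on $D$ equation (4.3) reads $A_qT^*=T^*(A_0-c)$. Taking adjoints gives (2.4) with $\mathcal B=\mathcal A_0$. By Theorem 2.2, the set of such $q$ is meagre. ◁

In practice, kernels are often computed approximately, and the residual is treated as a perturbation of the target (see, e.g., [23]). In one dimension the approximations can converge to an exact transformation, so that the constants in the ISS estimate remain bounded. Under (H) the situation is different.

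**Corollary 4.2:** *Suppose that (H) holds, and let $\mathcal Q$, $\delta$ be as in Theorem 2.2. Let $\kappa_{q,c}(\varepsilon)$ be the infimum of $\|T\|\|T^{-1}\|$ over all $T$ that satisfy (2.5) with $\mathcal B=\mathcal A_0$, $E_0=0$ and $\|E_1\|\le\varepsilon$, where $\inf\emptyset=+\infty$. For generic $q\in\mathcal Q$,*

$$\limsup_{\varepsilon\to0^+}\ \varepsilon^\delta\kappa_{q,c}(\varepsilon)=+\infty,\quad\text{for every }c\in\mathbb R. \tag{4.4}$$

**Proof:** The function $\kappa_{q,c}$ is non-increasing. If (4.4) fails for some $c$, then there is an integer $m\ge|c|$ such that $\kappa_{q,c}(\varepsilon)<m\varepsilon^{-\delta}$ for all $\varepsilon\in(0,1)$. The plant is then $\delta$-equivalent to $\mathcal A_0$. ◁

**4.II. Boxes Actuated on One Face**

The closest analogue of the 1-D setting of [1] is

$$\Omega=(0,b_1)\times\dots\times(0,b_n),\qquad\Gamma=\text{the open face }\{x_1=b_1\}. \tag{4.5}$$

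Backstepping in the variable $x_1$ applies to separable coefficients [7,8]. Assumption (H) fails here, because no chord has both ends on $\Gamma$. However, the obstruction reappears after one reflection. Let $\iota$ be the reflection $x_1\mapsto-x_1$.

**Corollary 4.3:** *For the configuration (4.5), the conclusions of Theorem 2.2 and Corollaries 4.1, 4.2 hold when $\mathcal E$ is replaced, in the definition of a coefficient space, by its subspace of $\iota$-invariant functions. In particular, they hold in $C^0(\bar\Omega)$ and in the space of coefficients whose even extension across $x_1=0$ is smooth.*

**Proof:** Let $\Omega'=(-b_1,b_1)\times(0,b_2)\times\dots\times(0,b_n)$, actuated on the two faces $x_1=\pm b_1$. Let $x_0$ be the centre of $\Omega$, and set

$$\zeta=(1,0,\dots,0),\qquad\eta=(\cos\vartheta,\sin\vartheta,0,\dots,0).$$

For small $\vartheta>0$ and a suitable $I$, these data satisfy (H) for $\Omega'$. Let $W$, $z_v$, $y_v$ be constructed for $\Omega'$ and an $\iota$-invariant $q_0$, with the layer passing through $x_0$. On $\Omega$, use instead

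$$W+W\circ\iota,\qquad z_v-z_v\circ\iota,\qquad y_v-y_v\circ\iota.$$

The last two functions vanish on $x_1=0$. Properties (i)–(iii) of Lemma 3.1 therefore hold on $\Omega$, since the construction in the Appendix leaves room for the extra factor $2$. By symmetry, the integral in (iv) becomes

$$\int_I\int_{\Omega'}(W+W\circ\iota)\,z_v\,\overline{(y_v-y_v\circ\iota)}\,dx\,ds. \tag{4.6}$$

For no $s\in I$ do the points $x_0+s\eta$ and $\iota(x_0+s\zeta)$ coincide. Moreover, $\iota x_0$ does not lie on the plane of the layer, because the first component of $\mathbf m$ is non-zero.

Choose the radius $r$ in the Appendix sufficiently small. Up to exponentially small errors, $z_v(s)$ and $y_v(s)\circ\iota$ then have disjoint supports. Likewise, $z_v\overline{y_v}$ is supported in a neighbourhood of $x_0$ on which $W\circ\iota$ is smaller than every negative power of $\lambda$. Hence (4.6) differs from the original integral in (iv) by $o(1)|v|^2$, and (iv) holds with $g/2$.

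The rest of Section 3 uses only Lemma 3.1, the bound $\|W\|_\infty\le C\lambda$ and the seminorm estimate that gives (3.11). Both bounds remain valid for $W+W\circ\iota$. ◁

## 5. Concluding Remarks

In one dimension, all reaction-diffusion plants share one normal form, and their robustness to actuator errors reduces to the ISS of the heat equation with a boundary disturbance. We have shown that this reduction generically fails on every fully actuated smooth domain other than a ball, and for a large class of partially actuated domains. The failure cannot be repaired by another fixed target, by non-triangular transformations, by finite-rank corrections, or by analyticity of the coefficient in a thin complex neighbourhood.

Several questions are not addressed here. Actuated parts that are reached only after reflections at a curved boundary would require wave packets along broken rays. The method does not decide what happens for a given polynomial coefficient. Finally, the target $\mathcal A_q-c$ calls for a finer invariant, because the index $\mathcal N$ is almost insensitive to constant shifts.

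## References

[1] Karafyllis, I. and M. Krstic, "ISS with Respect to Boundary Disturbances for 1-D Parabolic PDEs", *IEEE Transactions on Automatic Control*, 61, 2016.

[2] Mironchenko, A. and C. Prieur, "Input-to-State Stability of Infinite-Dimensional Systems: Recent Results and Open Questions", *SIAM Review*, 62, 2020.

[3] Bachmann, P. and A. Mironchenko, "Converse Lyapunov Theorem for Input-to-State Stability of Infinite-Dimensional Systems", arXiv:2611.12601.

[4] Smyshlyaev, A. and M. Krstic, "Closed-Form Boundary State Feedbacks for a Class of 1-D Partial Integro-Differential Equations", *IEEE Transactions on Automatic Control*, 49, 2004.

[5] Vazquez, R. and M. Krstic, "Explicit Output-Feedback Boundary Control of Reaction-Diffusion PDEs on Arbitrary-Dimensional Balls", *ESAIM: Control, Optimisation and Calculus of Variations*, 22, 2016.

[6] Vazquez, R., J. Zhang, J. Qi and M. Krstic, "Kernel Well-Posedness and Computation by Power Series in Backstepping Output Feedback for Radially-Dependent Reaction-Diffusion PDEs on Multidimensional Balls", *Systems & Control Letters*, 177, 2023.

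[7] Meurer, T., *Control of Higher-Dimensional PDEs*, Springer, 2013.

[8] Vazquez, R., "Backstepping Control Laws for Higher-Dimensional PDEs: Spatial Invariance and Domain Extension Methods", arXiv:2503.00225.

[9] Belhadjoudja, M. C., "Backstepping Control of PDEs on Domains with Graph-Monotone Boundaries", arXiv:2602.10876.

[10] Coron, J.-M. and Q. Lü, "Fredholm Transform and Local Rapid Stabilization for a Kuramoto-Sivashinsky Equation", *Journal of Differential Equations*, 259, 2015.

[11] Boulard, V. and A. Hayat, "F-Equivalence for Parabolic Systems and Applications to the Stabilization of Nonlinear PDE", arXiv:2508.21605.

[12] Vazquez, R., J. Auriol, F. Bribiesca-Argomedo and M. Krstic, "Backstepping for Partial Differential Equations: A Survey", arXiv:2410.15146.

[13] Brunovský, P., "A Classification of Linear Controllable Systems", *Kybernetika*, 6, 1970.

[14] Hu, L., F. Di Meglio, R. Vazquez and M. Krstic, "Control of Homodirectional and General Heterodirectional Linear Coupled Hyperbolic PDEs", *IEEE Transactions on Automatic Control*, 61, 2016.

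[15] Vazquez, R. and M. Krstic, "Boundary Control of Coupled Reaction-Advection-Diffusion Systems with Spatially-Varying Coefficients", *IEEE Transactions on Automatic Control*, 62, 2017.

[16] Kannai, Y., "Nonexistence for a Boundary Value Problem Arising in Parabolic Theory", *Israel Journal of Mathematics*, 71, 1990.

[17] Matsaev, V. I., "On the Existence of a Transformation Operator for Differential Equations of Higher Order", *Doklady Akademii Nauk SSSR*, 130, 1960.

[18] Ralston, J., "Gaussian Beams and the Propagation of Singularities", in *Studies in Partial Differential Equations*, Mathematical Association of America, 1982.

[19] Hörmander, L., *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.

[20] Grisvard, P., *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.

[21] Triggiani, R., "Boundary Feedback Stabilizability of Parabolic Equations", *Applied Mathematics and Optimization*, 6, 1980.

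[22] DeVore, R. A. and G. G. Lorentz, *Constructive Approximation*, Springer, 1993.

[23] Krstic, M., L. Bhan and Y. Shi, "Neural Operators of Backstepping Controller and Observer Gain Functions for Reaction-Diffusion PDEs", *Automatica*, 164, 2024.

## Appendix

**Proof of Lemma 2.1:** In a ball, the product of the lengths of the two parts of a chord through $x_0$ does not depend on the chord. Hence (H) fails. In case (b), take $x_0$ to be the centre of the box, $\zeta$ normal to the two faces, and $\eta$ slightly tilted. From now on $\partial\Omega$ is smooth.

*Step 1: A criterion.* Let $p\in\Gamma$ have inward unit normal $\mathbf n$. Suppose that there are $L>0$ and unit vectors $\eta,\zeta$ with $0<\eta\cdot\mathbf n<\zeta\cdot\mathbf n$ such that:

* $p+s\eta\in\Omega$ for $0<s\le L$;
* $p+L\zeta\notin\bar\Omega$, and the segment $[p,p+L\zeta]$ does not meet $\partial\Omega\setminus\Gamma$.

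Then (H) holds. Indeed, fix $a$ with $\eta\cdot\mathbf n<a<\zeta\cdot\mathbf n$, and for small $t>0$ take $x_0=p+t\mathbf n$ and $I=[-t/a,L]$. The points $x_0+s_-\eta$ and $x_0+s_-\zeta$ are at distance $O(t)$ from $p$. Their heights above the tangent plane at $p$ are $t(1-\eta\cdot\mathbf n/a)>0$ and $t(1-\zeta\cdot\mathbf n/a)<0$. Thus, near $p$, the $\eta$-segment stays in a cone about $\mathbf n$ that is contained in $\Omega$, while the $\zeta$-segment starts outside $\bar\Omega$. Away from $p$, the required properties follow by compactness.

*Step 2: Case (a).* Assume that (H) fails, and let $p\in\Gamma$ be strictly convex. In coordinates centred at $p$, the domain is locally $\{x_n>f(x')\}$, where $f(0)=0$, $\nabla f(0)=0$ and the Hessian of $f$ is positive definite.

For a unit vector $\omega\in\mathbb R^{n-1}$ and a small slope $a>0$, the ray $t\mapsto t(\omega,a)$ leaves $\Omega$ transversally at the unique small $t=t(a,\omega)>0$ with $f(t\omega)=at$. This function is continuous and tends to zero with $a$.

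Suppose that $t(a,\omega_1)>t(a,\omega_2)$. Then Step 1 applies with $\eta$ parallel to $(\omega_1,a)$, with $\zeta$ parallel to $(\omega_2,a')$ for some $a'$ slightly larger than $a$, and with $L$ between the lengths of the two chords. This contradicts the failure of (H). Hence $t(a,\omega)$ does not depend on $\omega$, and $f$ is radial near $0$.

For $n\ge3$, it follows that $p$ is umbilic. For $n=2$, it follows that $f'''(0)=0$, so that the curvature is stationary at $p$. This holds at every point of the open set of strictly convex points of $\Gamma$. A connected umbilic hypersurface with non-zero curvature lies on a sphere, and so does a plane curve of constant non-zero curvature. Each connected component of this open set therefore lies on a sphere. This proves (a).

*Step 3: Full actuation.* Let $\Gamma=\partial\Omega$, and assume that (H) fails. A boundary point farthest from the origin is strictly convex. By Step 2, its component in the set of strictly convex points has constant principal curvatures, so it is also closed in $\partial\Omega$. It is therefore a whole sphere, which we may take to be $\partial B_R$. Since $\Omega$ is connected, $\Omega\subseteq B_R$.

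Suppose that $\Omega\ne B_R$. Let $p_1$ be a point of the compact set $\partial\Omega\setminus\partial B_R$ with the largest norm $R_1$. Then $0<R_1<R$, and the shell $R_1<|x|<R$ lies in $\Omega$.

The normal ray from $p=Rp_1/R_1$ leaves $\Omega$ transversally at $p_1$, after a length $R-R_1$. The chords from $p$ that narrowly miss $\bar B_{R_1}$ have lengths close to $2\sqrt{R^2-R_1^2}>R-R_1$. Step 1, with $\zeta=\mathbf n$, yields (H), which is a contradiction. Thus $\Omega=B_R$. ◁

**Proof of Lemma 3.1:** The constants $C_0,\dots,C_3$ below are geometric. Constants in $O(\cdot)$ and lower bounds on $\lambda$ may also depend on $q_0$ and $b$. The norm of $L^2(\mathbb R^n)$ is denoted by $\|\cdot\|_2$.

Put $\gamma=\frac12\eta\cdot\mathbf m$. By (H), we can fix $r\in(0,1)$ with $r/\gamma<\min(-s_-,s_+)$ such that, whenever $|\theta-\eta|\le r$:

* $\theta\cdot\mathbf m\ge\gamma$, and $s\theta+\bar B_r\subset\Omega$ for all $s\in I$;
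* $s\sigma\theta+\bar B_r$ misses $\partial\Omega\setminus\Gamma$ for all $s\in I$, and misses $\bar\Omega$ for $s=s_\pm$.

*Step 1: Cut-off functions.* Fix non-negative radial functions $\chi\in C_c^\infty(B_{r/2})$ and $\omega\in C_c^\infty(B_1)$ with $\|\chi\|_2=1$ and $\int\omega=1$. For an integer $N\ge1$, let $\chi_N$ be the convolution of $\chi$ with $4N$ copies of $(8N/r)^n\omega(8Nx/r)$. Then $\chi_N$ is radial and is supported in $B_r$. Each derivative of $\chi_N$ is bounded uniformly in $N$. Since $\int\chi_N=\int\chi$, the Cauchy-Schwarz inequality gives

$$\|\chi_N\|_2^2\ge g_0:=\Big(\int\chi\Big)^2\Big/|B_r|. \tag{A.1}$$

Put $C_0=(8/r)\max_j\|\partial_j\omega\|_{L^1}$ and

$$[f]_j=\max_{|\alpha|\le j}(C_0N)^{-|\alpha|}\|\partial^\alpha f\|_2.$$

Placing each derivative on a different copy of $\omega$ shows that $[\chi_N]_{4N}\le1$. For $j\le4N$, Leibniz's rule gives

$$[\exp(ik\cdot x)f]_j\le\Big(1+\frac{|k|}{C_0N}\Big)^{4N}[f]_j\le\exp(4|k|/C_0)\,[f]_j.$$

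Since $V\in\mathcal E$, multiplication by any translate $\tilde V$ of $V$ is bounded in these norms, uniformly in $N$. With $C_1=2nC_0^2$, we therefore have for large $N$

$$[(\Delta+\tilde V)f]_{j-2}\le C_1N^2[f]_j,\quad\text{for }2\le j\le4N. \tag{A.2}$$

Set $\beta=1/(e^2C_1S)$ and $N=\lfloor2\beta\lambda\rfloor$. We call a quantity *negligible* if it is $O(\lambda^je^{-N})$ for some fixed $j$. For large $\lambda$, a negligible quantity is smaller than $\exp(-\beta\lambda)$, even after multiplication by a fixed power of $\lambda$.

*Step 2: Wave packets.* Let $\xi=\lambda\theta$ with $|\theta|\le2$, and put $V_s(x)=V(x+s\theta)$. Define

$$a_0=\chi_N,\qquad a_{l+1}(s)=\frac{i}{2\lambda}\int_0^s(\Delta+V_t)a_l(t)\,dt,\qquad a=\sum_{l=0}^Na_l,$$

$$w_\xi(s,x)=\exp\Big(i\xi\cdot x-\frac{i|\xi|^2s}{2\lambda}\Big)\,a(s,x-s\theta). \tag{A.3}$$

All the $a_l(s)$ are supported in $B_r$, and

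$$2i\lambda\,\partial_sa+(\Delta+V_s)a=(\Delta+V_s)a_N. \tag{A.4}$$

A direct computation shows that $P_Vw_\xi$ is given by (A.3) with $a$ replaced by the right-hand side of (A.4). By (A.2) and induction, for $s\in I$ and $l\le N$,

$$[a_l(s)]_{4N-2l}\le\frac1{l!}\Big(\frac{C_1N^2|s|}{2\lambda}\Big)^l\le\frac1{l!}\Big(\frac N{e^2}\Big)^l.$$

For $l=N-j$, the last expression is at most $e^{2j}e^{-N}$. Hence, for fixed $j$ and $k$, both $a_{N-j}$ and $P_Vw_\xi$ are negligible in $C^0(I;H^k(\mathbb R^n))$.

The $H^k$ energy estimate for (A.4) now shows that $a(s)$ is bounded in every $H^k$, uniformly in $s$ and $\lambda$. The same is then true of $a^{(j)}=a_0+\dots+a_{N-j}$ for fixed $j$. These functions satisfy

$$\partial_sa^{(j)}=\frac i{2\lambda}(\Delta+V_s)a^{(j+1)}.$$

By induction, every $s$-derivative of $a$ of positive order is $O(1/\lambda)$ in every $H^k$. Since $a(0)=\chi_N$, the Sobolev embedding gives

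$$a=\chi_N+O(1/\lambda)\quad\text{in }C^k(I\times\mathbb R^n),\text{ for every }k. \tag{A.5}$$

*Step 3: Polynomial approximation.* Let $H_V$ be the self-adjoint operator $\Delta+V$ on $L^2(\mathbb R^n)$, with domain $H^2(\mathbb R^n)$. Let $f=w_\xi(0)=\exp(i\xi\cdot x)\chi_N$. Conjugation by $\exp(i\xi\cdot x)$ turns $H_V$ into $\Delta+2i\xi\cdot\nabla-|\xi|^2+V$. The estimates of Step 1 therefore give

$$\|H_V^Nf\|_2\le(C_2\lambda^2)^N.$$

Let $\Pi$ be the spectral projection of $H_V$ for the interval $[-eC_2\lambda^2,eC_2\lambda^2]$. Then $(1-\Pi)f$ is negligible in $H^2$. By Duhamel's formula, the difference

$$w_\xi(s)-\exp\big(isH_V/(2\lambda)\big)\Pi f$$

is negligible in $C^0(I;H^2)\cap C^1(I;L^2)$.

Put $\ell=e^3C_2S+2\beta+1$ and $N_1=\lfloor\ell\lambda\rfloor$. Let $p_\xi(s)$ be the Taylor polynomial of degree $N_1$ of $\exp(isH_V/(2\lambda))\Pi f$ at $s=0$. On the range of $\Pi$, the operator $sH_V/(2\lambda)$ has norm at most $eC_2S\lambda/2$. Up to a fixed power of $\lambda$, the Taylor remainder is thus bounded in the above norm by

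$$\Big(\frac{e^2C_2S\lambda}{2N_1}\Big)^{N_1}\le e^{-N}.$$

Fix $\chi_*\in C_c^\infty(\Omega)$ equal to $1$ on all the balls $s\theta+\bar B_r$ with $s\in I$ and $|\theta-\eta|\le r$. For such $\theta$, the polynomial $\chi_*p_\xi$ has coefficients in $D$. Moreover,

$$\chi_*p_\xi-w_\xi=\chi_*(p_\xi-w_\xi)\ \text{ is negligible in }C^0(I;H^2)\cap C^1(I;L^2). \tag{A.6}$$

*Step 4: The coupling matrix.* Let $\xi=\lambda\theta$ and $\xi'=\lambda\theta'$, where $|\theta-\eta|\le r$ and $|\theta'-\eta|\le r$. Define

$$M(\xi,\xi')=\int_I\langle Ww_\xi,w_{\sigma\xi'}\rangle\,ds.$$

Write $x=t\mathbf m+x_\perp$ and $\xi=\xi_1\mathbf m+\xi_\perp$, with $x_\perp,\xi_\perp$ orthogonal to $\mathbf m$. Put $\varpi=(|\xi|^2-|\xi'|^2)/(2\lambda)$. Then

$$M(\xi,\xi')=\int\lambda\psi(\lambda t)e^{i(\xi_1+\xi_1')t}\iint e^{i(\xi_\perp-\xi'_\perp)\cdot x_\perp-i\varpi s}\,\Phi(s,x)\,dx_\perp\,ds\,dt, \tag{A.7}$$

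where $\Phi$ is the product of the first amplitude and the conjugate of the second. By (A.5),

$$\Phi(s,x)=\chi_N(x-s\theta)\chi_N(x-s\sigma\theta')+O(1/\lambda)\quad\text{in }C^{n+1}.$$

Since $(\theta-\sigma\theta')\cdot\mathbf m\ge2\gamma$, the function $\Phi$ vanishes for $|s|>r/\gamma$. It is therefore compactly supported in the interior of $I\times\Omega$.

We have $\xi_1+\xi_1'\ge2\gamma\lambda$ and

$$2\lambda\varpi=(\xi_1-\xi_1')(\xi_1+\xi_1')+(\xi_\perp-\xi_\perp')\cdot(\xi_\perp+\xi'_\perp).$$

Hence $|\xi-\xi'|$ is bounded by a geometric multiple of $|\xi_\perp-\xi_\perp'|+|\varpi|$. Integrating by parts $n+1$ times in $(s,x_\perp)$, we obtain for large $\lambda$

$$|M(\xi,\xi')|\le C_3(1+|\xi-\xi'|)^{-n-1}. \tag{A.8}$$

For $\xi'=\xi$, substitute $t\to t/\lambda$ in (A.7). Because $\chi_N$ is radial, $\chi_N(x_\perp-s\sigma\theta)=\chi_N(x_\perp-s\theta)$. With $\theta_1=\theta\cdot\mathbf m\in[\gamma,2]$, this gives

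$$M(\xi,\xi)=\hat\psi(2\theta_1)\iint\chi_N(x_\perp-s\theta)^2\,dx_\perp\,ds+O(1/\lambda)=\frac{\|\chi_N\|_2^2}{\theta_1}+O(1/\lambda).$$

By (A.1), $\operatorname{Re}M(\xi,\xi)\ge g_0/3$ for large $\lambda$.

*Step 5: Conclusion.* Choose a geometric constant $L\ge1$ such that

$$C_3\sum_{k\in\mathbb Z^n\setminus\{0\}}(L|k|)^{-n-1}\le\frac{g_0}6,$$

and set

$$\Xi=\{\xi\in L\mathbb Z^n:|\xi-\lambda\eta|\le r\lambda\},\qquad z_v=\sum_{\xi\in\Xi}v_\xi\,\chi_*p_\xi,\qquad y_v=\sum_{\xi\in\Xi}v_\xi\,w_{\sigma\xi}.$$

The number of elements of $\Xi$ lies between two positive geometric multiples of $\lambda^n$.

Property (i) holds by Step 3, and property (ii) by the choice of $r$. By (A.5) and (A.6), each summand has bounded norm, so that $\|z_v\|_I+\|y_v\|_I=O(\lambda^{n/2})|v|$. By Step 2 and (A.6), $P_Vz_v$ and $P_Vy_v$ are negligible multiples of $|v|$. This proves (iii).

Finally, (A.8), the bound on the diagonal and the Schur test give

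$$\operatorname{Re}\sum_{\xi,\xi'\in\Xi}M(\xi,\xi')\,v_\xi\overline{v_{\xi'}}\ge\frac{g_0}{6}|v|^2.$$

By (A.6), this sum differs from $\int_I\langle Wz_v,y_v\rangle\,ds$ by a negligible multiple of $|v|^2$. Thus (iv) and the lower bound on the size of $\Xi$ both hold with a sufficiently small geometric constant $g$. ◁
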